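\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pp}{\pr^1\times\pr^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\VPS}{VPS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Classification of varieties of apolar subschemes]
{Smoothness and classification of varieties of apolar subschemes of toric surfaces}
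\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallet, Ranestad and Villamizar determined the variety of minimal apolar subschemes of a general form for three polarized toric surfaces. We treat every smooth projective toric surface $X$ and every ample class $A$ such that $A-K_X$ is ample. The variety is smooth, it consists of apolar schemes only, and twice its canonical class is induced by $2K_X+A$. We describe it whenever it has positive dimension and is not of general type. If $A-K_X$ is not ample, the variety can be singular.
\end{abstract}
\maketitle

\section{Introduction}

The shortest expressions of a general form as a sum of powers are parametrized by a projective variety, whose isomorphism type is known in few cases. For ternary forms of degree $2$, $3$, $4$ and $6$ it is, respectively, the Fano threefold $V_5$, the plane, a Fano threefold $V_{22}$ and a K3 surface; see \cite{Muk} and \cite{RS}. Gallet, Ranestad and Villamizar \cite{GRV} took up the same question on other toric surfaces.

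Let $X$ be a smooth complex projective surface with canonical class $K$, and let $A$ be very ample. As in \cite{GRV}, put $T_A=H^0(X,A)$ and $S_A=T_A^*$. A subscheme $\Gamma\subseteq X$ is \emph{apolar} to $f\in S_A$ if $f$ vanishes on $H^0(\cI_\Gamma(A))$. Let $f$ be general, and let $r$ be the least length of a smooth finite apolar scheme. The closure in $\Hilb_r(X)$ of the set of these schemes is
\[
V=\VPS_X([f],r).
\]
We write
\[
N=h^0(A),\qquad g=h^0(K+A),\qquad e=3r-N=\dim V .
\]
For toric $X$, the numbers $N$ and $g$ count the lattice points and the interior lattice points of the polygon of $A$. A line bundle $M$ on $X$ induces one on the symmetric product, and we denote by $\mu(M)$ its pullback to $\Hilb_r(X)$ or to $V$.

The main theorem of \cite{GRV} describes $V$ in three cases. On $\pp$ it is a quadric threefold blown up along a rational normal quartic for $A=(2,2)$, and a quintic Del Pezzo surface for $A=(3,3)$. For cubic forms on the cubic scroll it is $\pr^2$ blown up in $8$ points. We extend this to all smooth toric surfaces. Our hypothesis on $A-K$ is automatic when $-K$ is nef, so every ample class on $\pr^2$, $\pp$, $F_1$ and $F_2$ is covered.

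\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth projective toric surface, let $A$ and $A-K$ be ample, and let $f\in S_A$ be general. Then $V$ is smooth, it is irreducible if $e>0$, and its points are exactly the subschemes of length $r$ apolar to $f$. Moreover
\[
2K_V=\mu(2K+A),
\]
and $\mu(M)$ is ample on $V$ whenever $M$ is ample on $X$.
\end{theorem}

\begin{theorem}\label{thm:main}
Under the same assumptions $e\le 3$, and the following hold.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} We have $e=3$ if and only if $A=2L$, where $L$ embeds $X$ as a surface of minimal degree. If $X\neq\pr^2$, then $V$ is a smooth quadric threefold blown up along a smooth rational curve of degree $r=L^2+2$.
\item\label{B} If $e$ is $1$ or $2$, then $V$ is of general type if and only if $g>r$. If $e=1$, then $V$ is elliptic for $g=r$ and rational for $g<r$.
\item\label{C} If $e=2$ and $g\le r$, then one of the following cases occurs.
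\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{5.6cm}|p{6cm}}
$(X,A)$ & $V$\\ \hline
a scroll, or $(\pr^2,\cO(3))$ & $\pr^2$\\
a conic bundle with two singular fibers & $\pp$ blown up in $r-1$ distinct points\\
$(\pp,(3,3))$, or plane quartics through two points & a Del Pezzo surface of degree $5$\\
$g=r-1$ & $X$ blown up in all but one of the $K^2$ base points of a general pencil in $|-K|$\\
$g=r$ and $A=-2K$ & a K3 surface\\
$g=r$ and $A\ne-2K$ & a K3 surface blown up in one point
\end{tabular}
\end{center}
\end{theorem}

For example, take $X=\pp$ and $A=(a,b)$ with $a\le b$, and suppose that $V$ is not finite. For $(1,b)$ it is $\pr^1$ or $\pr^2$. For $(2,2d)$ it is a quadric threefold blown up along a rational curve of degree $2d+2$. For $(3,3)$ it is the quintic Del Pezzo surface, and for $(3,4)$ it is $\pr^1$. For $(4,4)$ it is a K3 surface, and for $(3,6)$ a K3 surface blown up in a point. In all other bidegrees it is a smooth curve or surface of general type, and $K_V$ is ample if $a\ge5$. Cubic forms on the cubic scroll have $g=7$ and $r=8$, so they fall under the fourth line of the table.

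For sufficiently positive $A$, the surface need not be toric.

\begin{theorem}\label{thm:any}
Let $L$ be ample on any smooth projective surface $X$, and let $A=dL$ with $d\gg0$. Then $e\le2$, the conclusions of Theorem~\ref{thm:smooth} hold, and $K_V$ is ample.
\end{theorem}

One would like Theorem~\ref{thm:smooth} to hold for every ample $A$. This is false, and it is not even enough that $A-K$ be nef and big.

\begin{theorem}\label{thm:sharp}
Let $X=F_n$ be the Hirzebruch surface with negative section $E$ and fiber $F$. Let $A\cdot F\ge7$ and $A\cdot F\equiv1 \pmod 3$.
\begin{enumerate}[label=(\Alph*)]
\item If $n\ge3$ and $A\cdot E=n-2$, then $A-K$ is nef and big, and the surface $V$ contains schemes that are not apolar to $f$.
\item If $n\ge6$ and $A\cdot E=n-5$, then $V$ is a singular surface.
\end{enumerate}
\end{theorem}

We do not classify $V$ when $A-K$ is not ample, and we do not count its points when $e=0$.

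The main difficulty is that apolarity is not a closed condition in the Hilbert scheme; its consequences for quadrics are examined in \cite{JRS}. Smoothness and irreducibility of $V$ are asserted for all smooth surfaces in \cite[Proposition 1.2]{Mas}, and irreducibility for $\pp$ in \cite[Proposition 2.1]{GRV}. Those arguments address neither the limit schemes nor the connectedness of the fibers of the incidence variety, and we do not use them. By Theorem~\ref{thm:sharp}, the smoothness assertion fails in that generality.

We control limits with Bogomolov's inequality, used as in Reider's method \cite{Rei}, and with elementary modifications like those of Langton \cite{Lan}. For this we view $f$ as a class in $\Ext^2(A,K)$, a viewpoint found in work on flips of secant varieties such as \cite{Mar}. The use of apolar rational and elliptic curves to identify $V$ comes from \cite{GRV}. The descriptions for ternary forms of degree at most $4$ and for bidegree $(3,3)$ are quoted from the papers above.

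Section~\ref{general} deals with arbitrary surfaces and proves Theorem~\ref{thm:any}. Theorem~\ref{thm:smooth} is proved in Section~\ref{toric}, Theorem~\ref{thm:main} in Sections~\ref{quadratic} and~\ref{adjoint}, and Theorem~\ref{thm:sharp} in Section~\ref{examples}.

\section{Apolarity for smooth surfaces}\label{general}

In this section $X$ is any smooth projective surface, $A$ is very ample, and
\[
H=A-K,\qquad D=A+K .
\]
We assume that $H$ is ample, so $A$ has no higher cohomology. A finite scheme $\Gamma$ is \emph{independent} if $H^1(\cI_\Gamma(A))=0$.

Let $M^{[k]}$ be the bundle on $\Hilb_k(X)$ with fiber $H^0(M|_\Gamma)$. The total space $\cT_k$ of $(A^{[k]})^*$ is smooth and irreducible of dimension $3k$ by \cite{Fog}. The image of the natural map $\Phi\colon\cT_k\to S_A$ consists of the forms with an apolar scheme of length $k$. Its closure $\Sigma_k$ is the cone over the variety of $k$-secant spaces. In particular, a general $f$ has no apolar scheme of length less than $r$, smooth or not.

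We say that $(X,A)$ has \emph{good limits} if, for general $f$, every scheme in the closure of the set of apolar schemes of length $r$ is apolar and independent.

\begin{lemma}\label{lem:limit}
Let $4k<H^2$, let $f\in S_A$ be arbitrary, and let $\Gamma\in\Hilb_k(X)$ lie in the closure of the set of schemes apolar to $f$. Then either $\Gamma$ is apolar and independent, or there are an effective divisor $C\neq0$ and a finite scheme $Z$ with
\begin{equation}\label{eq:CZ}
2C\cdot H<H^2,\qquad \len Z\le k-C\cdot(H-C),
\end{equation}
such that $f$ vanishes on $H^0(\cI_Z(A-2C))\subseteq T_A$.
\end{lemma}

\begin{proof}
Choose a discrete valuation ring $R$ with parameter $t$ and residue field $\C$, and a flat family $\Gamma_R\subseteq X_R$ with special fiber $\Gamma$ and apolar generic fiber. Put $\cI=\cI_{\Gamma_R}(A)$.

Consider subsheaves $\cA\subseteq\cI$ that agree with $\cI$ on the generic fiber. They are flat over $R$, so $\cA_0=\cA/t\cA$ has the Chern classes of $\cI_\Gamma(A)$. Let $u\colon\cA_0\to A$ be the induced map. Call $\cA$ \emph{admissible} if the image of $u$ is $\cI_{Z'}(A-C')$, with $Z'$ finite, $C'\ge0$ and $2C'\cdot H<H^2$. Then $\ker u$ is the torsion of $\cA_0$, and has first Chern class $C'$. The sheaf $\cI$ is admissible, and so is every sheaf between an admissible one and $\cI$.

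\emph{Step 1.} Let $\cA$ be admissible, and let $0\to K\to\cG\to\cA_0\to0$ be an extension with $\cG$ torsion free. We claim that it splits over a subsheaf $\cB\subseteq\cA_0$ which $u$ maps isomorphically onto $\cI_Z(A-C)$, where $C\ge0$ and $Z$ satisfy \eqref{eq:CZ}.

The sheaf $\cG(-K)$ has $c_1=H$ and $c_2=k$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, $\cG$ has a saturated subsheaf $\cB$ of rank one with $2c_1(\cB)\cdot H>(A+K)\cdot H$. The saturation of $K$ has first Chern class $K+C'$, so it differs from $\cB$, and $\cB\cap K=0$. Thus $\cB$ injects into $\cA_0$. Being torsion free, it injects into $A$; write its image as $\cI_Z(A-C)$. The slope inequality says that $2C\cdot H<H^2$. The quotient $\cG/\cB$ has the form $\cI_W(K+C)$, so $k=C\cdot(H-C)+\len Z+\len W$.

\emph{Step 2.} By Serre duality $f\in\Ext^2_X(A,K)$. Let $f_\cA\in\Ext^2_{X_R}(\cA,K_R)$ be its restriction to $\cA$. The generic fiber of $\Gamma_R$ is apolar, so $t^jf_\cI=0$ for some $j\ge1$.

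Suppose that $\cA$ is admissible and $t^jf_\cA=0$ with $j\ge1$. Enlarge $\cA$ so that it is maximal with these properties. By the sequence $0\to K_R\xrightarrow{t}K_R\to K\to0$, the class $t^{j-1}f_\cA$ is the coboundary of some
\[
\xi\in\Ext^1_{X_R}(\cA,K)=\Ext^1_X(\cA_0,K).
\]
If $\xi$ splits over $\cB\subseteq\cA_0$, and $\cA'\subseteq\cA$ is the preimage of $\cB$, then $t^{j-1}f_{\cA'}=0$.

The extension $\cG$ defined by $\xi$ is torsion free. Otherwise, take for $\cB$ the image of its torsion. Then $u(\cB)=0$, so $\cA'\subseteq tA_R\cap\cI=t\cI$. The sheaf $t^{-1}\cA'$ strictly contains $\cA$, and $t^jf$ vanishes on it, which contradicts maximality.

We may therefore take $\cB$ from Step 1. Then $\cA'$ is admissible, with image $\cI_Z(A-C)$, and $j$ has dropped by one. Repeating this, we reach a sheaf $\cA$ with $f_\cA=0$ whose image $\cI_Z(A-C)$ satisfies \eqref{eq:CZ}. Restricting to the special fiber, we see that $f$ vanishes on $u(H^0(\cA_0))$.

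\emph{Step 3.} Let $\bar\cA$ be the quotient of $\cA_0$ by its maximal subsheaf of finite length. Its sections lift to $\cA_0$. The kernel and cokernel of $u$ are the kernel and cokernel of $t$ on $A_R/\cA$. At the generic point of any curve in $X$ this module has finite length, so they have the same length there. Hence the equation of $C$ annihilates the torsion of $\bar\cA$, which is pure. Multiplication $\bar\cA(-C)\to\bar\cA$ by this equation therefore factors through $\cI_Z(A-2C)$. Followed by $u$, it gives the inclusion $\cI_Z(A-2C)\subseteq A$. So $f$ vanishes on $H^0(\cI_Z(A-2C))$, and we are done if $C\ne0$.

If $C=0$, then $Z\supseteq\Gamma$ and $\len Z\le k$, so $\Gamma=Z$ is apolar. If $\Gamma$ is not independent, Serre duality gives a nonsplit extension of $\cI_\Gamma(A)$ by $K$. Step 1 yields $\cI_Z(A-C)\subseteq\cI_\Gamma(A)$ for a new pair satisfying \eqref{eq:CZ}. Now $C\neq0$, since the extension does not split, and $f$ vanishes even on $H^0(\cI_Z(A-C))$.
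\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $4r<H^2$ and that $(X,A)$ does not have good limits. Then a general $f$ admits a pair $(C,Z)$ as in Lemma~\ref{lem:limit}, for $k=r$, with
\begin{equation}\label{eq:cost}
e\ \ge\ C\cdot H-C\cdot(C+K)-h^0(C)+1-h^1(\cO_X).
\end{equation}
\end{corollary}

\begin{proof}
The divisors $C$ have bounded degree. Those with a given value of $h^0(C)$ depend on at most $h^1(\cO_X)+h^0(C)-1$ parameters. For fixed $C$, the restriction of $f$ to $H^0(A-2C)$ depends on at most $3(r-C\cdot(H-C))$ parameters. Since $h^2(A-2C)=h^0(2C-H)=0$, we have
\[
h^0(A-2C)\ge\chi(A-2C)=N-2C\cdot H-K\cdot C+2C^2 .
\]
If the forms so obtained are dense in $S_A$, the two numbers of parameters add up to at least $h^0(A-2C)$. This is \eqref{eq:cost}.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $(X,A)$ has good limits, then the conclusions of Theorem~\ref{thm:smooth} other than irreducibility hold. Moreover, on $V$ we have
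\begin{equation}\label{eq:dual}
(M^{[r]})^*\cong(A-M)^{[r]},\qquad K_V=\det D^{[r]},\qquad -K_V=\det(-K)^{[r]} .
\end{equation}
\end{proposition}

\begin{proof}
By generic smoothness, $\Phi^{-1}(f)\subseteq\cT_r$ is smooth of pure dimension $e$. All apolar schemes are independent, so this fiber embeds in $\Hilb_r(X)$, as the zero scheme of $f$ on the bundle with fibers $H^0(\cI_\Gamma(A))$. Its image is closed. Smooth schemes are dense in it, because the others form a divisor in $\cT_r$. So the image is $V$.

The canonical class of $\Hilb_r(X)$ is $\mu(K)$, and $\det M^{[r]}=\mu(M)+\det\cO^{[r]}$. Hence $K_V=K_{\cT_r}|_V=\mu(K)+\det A^{[r]}=\det D^{[r]}$.

Let $(\Gamma,\varphi)\in\Phi^{-1}(f)$. The functional $\varphi$ on $H^0(A|_\Gamma)$ does not factor through a proper subscheme of $\Gamma$, since that subscheme would be apolar. So the pairing $(a,b)\mapsto\varphi(ab)$ between $H^0(M|_\Gamma)$ and $H^0((A-M)|_\Gamma)$ is perfect. This gives \eqref{eq:dual}. In particular $2\det\cO^{[r]}=-\mu(A)$ on $V$, and $2K_V=\mu(2K+A)$.

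For $M_0$ sufficiently ample, $\det M_0^{[r]}$ is ample, so $\mu(2M_0-A)$ is ample on $V$. Since $\mu$ preserves nefness, $\mu(M)$ is then ample on $V$ for every ample $M$.
\end{proof}

The next three lemmas serve to identify $V$. Let $I_{f,M}$ be the kernel of the map $T_M\to S_{A-M}$ given by $f$. It contains the equation of every curve in $|M|$ through an apolar scheme.

\begin{lemma}\label{lem:systems}
Let $f$ be general and $j=h^0(A-M)\le h^0(M)$. Then $I_{f,M}$ has codimension $j$. If it has dimension $1$ or $2$, and $M$ is base point free and big, then it defines a general curve or a general pencil in $|M|$. If $(X,A)$ has good limits, then moreover:
\begin{enumerate}[label=(\roman*)]
\item If $j=r$, then $M^{[r]}$ is trivial on $V$.
\item If $j=r-1$, then $M^{[r]}$ is an extension of $\cO_V^{r-1}$ by $\det M^{[r]}$. Each curve $C$ in $I_{f,M}$ gives a section of $\det M^{[r]}$ whose zero scheme is $V_C=\{\Gamma\in V:\Gamma\subseteq C\}$.
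\end{enumerate}
\end{lemma}

\begin{proof}
Specialize $f$ to a sum of $j$ general points. The map $T_M\to S_{A-M}$ becomes surjective, and its kernel is the system of curves through these points. This proves the first two assertions.

Dually $I_{f,A-M}=0$, so $T_{A-M}\otimes\cO_V$ is a subbundle of $(A-M)^{[r]}$. By \eqref{eq:dual} we get a surjection $M^{[r]}\to S_{A-M}\otimes\cO_V$, whose kernel contains the sections coming from $I_{f,M}$. This gives (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:curves}
Assume that $(X,A)$ has good limits.
\begin{enumerate}[label=(\roman*)]
\item Let $C$ be a smooth rational curve apolar to $f$, with $A\cdot C=2r-2$ and $H^1(A-C)=0$. Then the scheme $V_C$ is a line in $\Hilb_r(C)=\pr^r$, and this pencil of divisors has no base points.
\item If $M$ is base point free and big, and $h^0(M)\ge r+2$, then $\det M^{[r]}$ is big on $V$.
\end{enumerate}
\end{lemma}

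\begin{proof}
In (i), $f$ is a binary form of degree $2r-2$ with no apolar divisor of degree $r-1$. By Sylvester's theorem its apolar ideal is generated by two coprime forms of degree $r$. The equations of $V_C$ in $\pr^r$ are linear.

In (ii), a general $\Gamma\in V$ consists of general points of $X$, so its points are isolated in the base locus of $H^0(\cI_\Gamma(M))$. Hence the rational map $\Gamma\mapsto H^0(\cI_\Gamma(M))$ to the Grassmannian is generically finite. It is given by sections of $\det M^{[r]}$.
\end{proof}

\begin{lemma}\label{lem:GRR}
Assume that $(X,A)$ has good limits and $e=2$. Let $m$ be the number of schemes in $V$ through a general point of $X$. Then, for every $M$,
\begin{multline}\label{eq:GRR}
24\chi(\cO_V)-3K_V^2+30\ch_2(M^{[r]})\\
=m\Bigl(24\chi(\cO_X)+\tfrac14(A+2K)\cdot(A-6K)+\tfrac{15}4(2M-A)^2\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
Let $\cZ\subseteq V\times X$ be the universal family, with projection $\pi$ to $V$. It has degree $m$ over $X$. The perfect pairing in Proposition~\ref{prop:smooth} shows that $\pi$ is Gorenstein with $\omega_\pi\cong A|_\cZ$. Being of codimension two, $\cZ$ is then a local complete intersection. Its normal bundle $\cN$ has $c_1(\cN)=H$. Put
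\[
z=\deg c_2(\cN),\qquad \tau=m\bigl(\chi(\cO_X)-\tfrac18K^2+\tfrac1{24}H^2\bigr)-\tfrac1{12}z .
\]
On $\cZ$ we have $\td(X)/\td(\cN)=\exp(-A/2)(1+\tau)$ and $\ch\cN=\exp(H/2)(2+H^2/4-c_2(\cN))$. Grothendieck--Riemann--Roch gives
\[
\ch_2(M^{[r]})=\tfrac m8(2M-A)^2+\tau,\qquad
\ch_2(\pi_*\cN)=\tfrac m4(K^2+H^2)+2\tau-z .
\]
The tangent bundle of $\Hilb_r(X)$ restricts to $\pi_*\cN$, and $V$ has trivial normal bundle in $\cT_r$. Therefore $\ch_2(T_V)=\ch_2(\pi_*\cN)+\ch_2(A^{[r]})$. Eliminating $z$, we find
\[
\ch_2(T_V)=15\tau-m\bigl(12\chi(\cO_X)+\tfrac18(A+2K)\cdot(A-6K)\bigr).
\]
It remains to use Noether's formula $2\ch_2(T_V)=3K_V^2-24\chi(\cO_V)$.
\end{proof}

We turn to irreducibility. If $\Sigma_{r-1}$ has codimension two, then by Terracini's lemma the curves in $|A|$ singular at $r-1$ general points form a pencil. We call it the \emph{tangential pencil}.

\begin{proposition}\label{prop:irr}
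The variety $V$ is irreducible in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma_{r-1}$ is a hypersurface.
\item $e=1$, $\Sigma_{r-1}$ has codimension two, the moving part of the tangential pencil has irreducible general member, and none of its members is supported on the fixed part.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\hat X$ be the total space of $A^{-1}$, and let $\sigma\colon\hat X^r\to S_A$ be the sum map. It suffices to show that $\C(S_A)$ is algebraically closed in $\C(\hat X^r)$. So let $h\in\C(\hat X^r)$ be integral over $\C[S_A]$. It is regular on $\hat X^r$, and we may assume that it is homogeneous. View $h$ as an algebraic function on $S_A$. Its partial derivatives $\partial^\alpha h$ are rational functions on $\hat X^r$, regular wherever $\sigma$ is a submersion.

Let $\lambda_1,\dots,\lambda_r$ be fiber coordinates over a general point of $X^r$. There $\sigma$ is a submersion when all $\lambda_i\neq0$. We claim that no $\partial^\alpha h$ has a pole along $\lambda_i=0$. Granting this, $\partial^\alpha h$ is a polynomial in the $\lambda_i$, homogeneous of degree $\deg h-|\alpha|$. It vanishes for large $|\alpha|$, and so $h\in\C[S_A]$.

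By symmetry take $i=r$. In case (i), $\sigma$ is a submersion at a general point of $\lambda_r=0$, and the claim follows.

In case (ii), $\hat X^{r-1}\to\Sigma_{r-1}$ is a local isomorphism at a general point $x$. Near its image choose analytic coordinates $(y,z_1,z_2)$ on $S_A$, with $y\in\C^{N-2}$ and $\Sigma_{r-1}=\{z_1=z_2=0\}$. The function $y\circ\sigma$ and the last projection identify a neighborhood of $\{x\}\times X$ in $\hat X^r$ with an open subset of $\C^{N-2}\times\hat X$. Functions there expand as series $\sum_kh_k(y)$ with $h_k(y)\in H^0(kA)$. The leading terms $s_1,s_2\in H^0(A)$ of $z_1,z_2$ span the tangential pencil.

For fixed $y$ we have $dh\wedge dz_1\wedge dz_2=0$, so the leading term $h_k$ of $h$ satisfies $dh_k\wedge ds_1\wedge ds_2=0$. The general moving curve is irreducible, so $h_k=P(s_1,s_2)/Q(s_1,s_2)$ for coprime forms $P$ and $Q$. A linear factor of $Q$ would give $h_k$ a pole along a curve outside the fixed part. Hence $h_k$ is a form in $s_1,s_2$, with coefficients holomorphic in $y$. Subtract the same form in $z_1,z_2$ from $h$, and repeat. We find that $h$ agrees with holomorphic functions of $(y,z_1,z_2)$ to arbitrarily high order along $\lambda_r=0$. Each partial derivative lifts to a rational vector field on $\hat X^r$, which lowers this order by a bounded amount. The claim follows.
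\end{proof}

To verify these hypotheses we use the classification of defective and weakly defective surfaces, due to Terracini and to Chiantini and Ciliberto. We need the following part of it.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CC}}]\label{thm:CC}
Assume that no subspace of $T_A$ of dimension greater than $2N/3$ maps $X$ onto a curve.
\begin{enumerate}[label=(\roman*)]
\item For $s\le\lceil N/3\rceil$ we have $\dim\Sigma_s=\min(3s,N)$, except when $N=3s$ and $X$ is the second Veronese image of a surface of minimal degree. In that case $\Sigma_s$ is a hypersurface.
\item If $N\ge3s+2$, a general curve in $|A|$ singular at $s$ general points has nodes there and is smooth elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Implied constants depend only on $(X,L)$. If a subspace of $T_A$ of dimension $n$ maps $X$ onto a curve, then $A\cdot L\ge n-1$. As $N$ grows quadratically in $d$, Theorem~\ref{thm:CC} applies. Its exceptional surfaces contain curves of degree at most $4$, so they do not occur. Thus $e\le2$ and $r\sim d^2L^2/6$, whence $4r<H^2$.

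Let $C\ne0$ be effective and $c=C\cdot L$. Then $C^2\le c^2/L^2$ and $K\cdot C=O(c)$. Fix a smooth curve $B$ in a multiple of $L$. Restricting the classes $C-iB$ to $B$ gives
\[
h^0(C)\le\sum_{i\ge0}\max\{0,(C-iB)\cdot B+1\}=\frac{c^2}{2L^2}+O(c).
\]
If $2C\cdot H<H^2$, then $c\le(d/2+O(1))L^2$. So the right side of \eqref{eq:cost} is at least $c\,(d/4-O(1))>2$. Hence $(X,A)$ has good limits, and Proposition~\ref{prop:smooth} applies.

For irreducibility it remains to show that, for $e=1$, the general curve of the tangential pencil is irreducible. Suppose that it has several components, of $L$-degrees $x_jdL^2$ with $\sum x_j=1$. By symmetry each of the $r-1$ nodes lies on two components. The nodes are general points, so by the bound on $h^0$ the $j$-th component contains at most
\[
r\min\{1,\,3x_j^2+O(x_j/d)\}\le r(\sqrt3+o(1))x_j
\]
of them. Summing over $j$ gives $2\le\sqrt3+o(1)$, a contradiction.
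\end{proof}

\section{Apolarity for toric surfaces}\label{toric}

In this section and the next two, $X$ is toric and $A$ and $H$ are ample. We use the following standard facts; see \cite{CLS}. Ample classes are very ample. Nef classes are base point free and have no higher cohomology. A nonzero nef class $M$ has $-K\cdot M\ge2$. If there are $\rho$ invariant curves, then $K^2=12-\rho$.

If $g=0$, then $(X,A)$ has minimal degree: it is the plane, the Veronese surface or a scroll. If $g>0$, then $D$ is nef. Indeed, a curve $E$ with $D\cdot E<0$ would have $E^2<0$ and $K\cdot E<-1$, contrary to adjunction. Since $H=D-2K$, we get
\begin{equation}\label{eq:nef}
M\cdot H\ge-2K\cdot M\qquad\text{for all nef $M$, if $g>0$.}
\end{equation}

\begin{lemma}\label{lem:scroll}
If $g=0$, then $(X,A)$ has good limits. If $X$ is a scroll, then $e\le2$ and $V\cong\pr^e$.
\end{lemma}

\begin{proof}
On the plane and on the Veronese surface every scheme of length $r$ is independent, so apolarity is a closed condition.

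Let $\pi\colon X=\pr(\cE)\to\pr^1$, with $\cE=\pi_*A=\cO(a)\oplus\cO(b)$ and $a\le b$, and let $F$ be a fiber. Ampleness of $H$ means $b\le2a+1$, so $k=\lceil N/3\rceil\le a+1$. By Lemma~\ref{lem:systems}, $I_{f,kF}$ has dimension $3k-N+1$. For each divisor $\delta\subseteq\pr^1$ in this system, $f$ descends to $H^0(\cE|_\delta)$, and so gives a homomorphism $\cE\to\omega_\delta$. Its image defines a lift to $X$ of a subdivisor of $\delta$, and this lift is apolar and independent. Since $3r\ge N$, it follows that $r=k$ and that the homomorphism is onto.

Conversely, an apolar $\Gamma$ of length $r$ lies over some such $\delta$. The surjection $\cE\to\omega_\delta$ factors through $\pi_*(A|_\Gamma)$, which has length $r$, so $\Gamma$ is the lift of $\delta$. Thus the apolar schemes are the bijective image of a morphism from $\pr^e$. So $(X,A)$ has good limits, $V$ is smooth, and $V\cong\pr^e$.
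\end{proof}

\begin{lemma}\label{lem:rank}
Let $g>0$. If $A=2L$ with $(X,L)$ of minimal degree, then $e=3$. Otherwise $e\le2$. If $e>0$, then $V$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that a subspace of $T_A$ of dimension $n>2N/3$ maps $X$ onto a curve. Then $A-(n-1)M$ is effective for some nef $M\ne0$. By \eqref{eq:nef}, $2N-2=A\cdot H\ge4(n-1)$, which is impossible. So Theorem~\ref{thm:CC} applies. It gives the values of $e$ and, with Proposition~\ref{prop:irr}(i), irreducibility for $e\ge2$.

Let $e=1$. Then $r\ge3$, since a smooth polygon with at most five lattice points has no interior point. The tangential pencil is a complete linear system on a rational surface, the blowup of $X$ at the $r-1$ points $p_i$. Hence its general moving curve $M$ is irreducible.

Suppose that there is a fixed part $B$; we argue as in \cite[Proposition 1.6]{CR}. The curve $B+M$ is connected, with nodes at the $p_i$ and no other singularities. So $B$ meets $M$ at some $p_i$, and by symmetry at all of them. Thus $B$ is smooth, and the moving curves are the curves of the complete system $|M|$ on $X$ through the $p_i$. Hence $\dim|M|=r$.

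A moving curve supported on $B$ is connected. So it equals $jB_1$, for a component $B_1$ through all the $p_i$. If $j=1$, then $B_1$ is not fixed. If $j\ge2$, then $r\ge2\dim|B_1|\ge2(r-1)$, contradicting $r\ge3$. So Proposition~\ref{prop:irr}(ii) applies.
\end{proof}

\begin{proposition}\label{prop:good}
If $g>0$, then $(X,A)$ has good limits.
\end{proposition}

\begin{proof}
Put $\kappa=-K\cdot H$. Then $\kappa\ge\rho$, and $\kappa=-K\cdot A+K^2\ge12$. As $e\le3$, we have $H^2=2N-2+\kappa\ge6r$.

Suppose that the proposition fails. Take $(C,Z)$ from Corollary~\ref{cor:count}, and put $c=C\cdot H$. By \eqref{eq:CZ} and the Hodge index theorem, $\lambda=c/H^2$ satisfies $\lambda<1/2$ and $\lambda(1-\lambda)\le1/6$. So $\lambda<1/4$. For nef $M$ with $M\cdot H\le c$, the index theorem and \eqref{eq:nef} now give
\begin{equation}\label{eq:M}
M^2\le\tfrac14M\cdot H,\qquad h^0(M)=1+\tfrac12(M^2-K\cdot M)\le1+\tfrac38M\cdot H .
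\end{equation}
Applied to the moving part of $C$, this gives $h^0(C)\le1+3c/8$. Let $p=h^0(K+C)$. By Riemann--Roch $C\cdot(C+K)\le2p-2$, so \eqref{eq:cost} yields
\begin{equation}\label{eq:e}
e\ge\tfrac58c+2-2p .
\end{equation}

Suppose that $p>0$, and let $Q$ be the moving part of $K+C$, possibly zero. Then $Q\cdot H\le c-\kappa$, so $p\le1+\frac38(c-\kappa)$. Moreover
\[
h^0(C)\ge h^0(Q-K)\ge\chi(Q-K)=3p-2-Q^2+K^2 .
\]
With \eqref{eq:M} and $K^2\ge12-\kappa$, this gives $p\le\frac5{24}c+\frac14\kappa-3$. Adding the two bounds, we get $2p\le\frac7{12}c-2$. Then $e>4$ by \eqref{eq:e}, a contradiction.

So $p=0$, and \eqref{eq:e} forces $e=3$ and $c=1$. Then $A=2L$, and $C$ is an irreducible curve, which is not nef by \eqref{eq:nef}. Hence $(X,L)$ is a scroll $\pr(\cO(a)\oplus\cO(b))$ with negative section $C$ and $r=a+b+2$. We have $A-2C=2bF$ and $\len Z\le r-(2a+2)=b-a$. The restriction of $f$ to $H^0(2bF)$ is a general binary form of degree $2b$, so it has no apolar scheme of length at most $b$. This is again a contradiction.
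\end{proof}

Theorem~\ref{thm:smooth} follows from these three results and Proposition~\ref{prop:smooth}. For the Veronese surface, irreducibility holds by Proposition~\ref{prop:irr}(i).

\section{Quadratic forms on a surface of minimal degree}\label{quadratic}

The first assertion of Theorem~\ref{thm:main}\ref{A} was proved in Section~\ref{toric}. We now prove the second.

\begin{theorem}
Let $(X,L)$ be a scroll, and let $A=2L$ with $A-K$ ample. Then $V$ is a smooth quadric threefold blown up along a smooth rational curve of degree $r$.
\end{theorem}

\begin{proof}
Let $\pi\colon X\to\pr^1$ be the ruling, with fibers $F_t$ of class $F$, and let $\cE=\pi_*L$. We have $r=h^0(L)=L^2+2$ and $K=-2L+(r-4)F$. By Lemma~\ref{lem:systems}, the map $T_L\to S_L$ is bijective, so $T_L\otimes\cO_V\cong L^{[r]}$. Hence $\det M^{[r]}=\mu(M-L)$ for all $M$. For $\Gamma\in V$ the sheaf $\cI_\Gamma(L)$ has no cohomology. Therefore $\pi_*\cI_\Gamma(L)=\Lambda_\Gamma\otimes\cO(-1)$, where $\Lambda_\Gamma=H^0(\cI_\Gamma(L+F))$ has dimension two.

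By Serre duality on $\pr^1$, the form $f$ is a class in $H^1(\operatorname{Sym}^2\cE^*\otimes\omega)$. It defines an extension
\[
0\to\cE^*\otimes\omega\to\cG\to\cE\to0 .
\]
Since the class is symmetric, the form $\eta(s')-\eta'(s)$ on local sections $(s,\eta)$ and $(s',\eta')$ glues to an $\omega$-valued symplectic form on $\cG$. The connecting map is $T_L\to S_L$, so $\cG$ has no cohomology. Thus $\cG=W\otimes\cO(-1)$, where $W\subseteq T_{L+F}$ is a symplectic space of dimension four. Its Lagrangian Grassmannian $Q$ is a smooth quadric threefold. The subbundle $\cE^*(-1)\subseteq W\otimes\cO$ defines a map $\gamma\colon\pr^1\to Q$ of degree $r$. Here $\gamma(t)$ is the space of sections in $W$ that vanish on $F_t$.

For general $\Gamma\in V$ write $f=\sum v_i^2$, with $v_i\in\cE^*_{t_i}$ and the $t_i$ distinct. The extension class is represented by the principal parts $v_i^2\,dt/(t-t_i)$. These become regular on $\pi_*\cI_\Gamma(L)$, which therefore lifts to an isotropic subsheaf of $\cG$. So $\Lambda_\Gamma\in Q$. By continuity we obtain a morphism
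\[
\psi\colon V\to Q,\qquad \Gamma\mapsto\Lambda_\Gamma,\qquad \psi^*\cO(1)=\det(L+F)^{[r]}=\mu(F).
\]
It is birational, because a general $\Gamma$ is the base locus of the pencil $\Lambda_\Gamma$, as $(L+F)^2=r$.

Let $\Delta\subseteq V$ be the degeneracy divisor of $T_{(r-1)F}\otimes\cO_V\to((r-1)F)^{[r]}$. It consists of the schemes meeting some fiber $F_t$ in length at least two. This happens exactly when $\pi_*\cI_\Gamma(L)\to\cE$ vanishes at $t$, that is, when $\Lambda_\Gamma=\gamma(t)$. So $\Delta$ is the preimage of $\gamma(\pr^1)$ as a set. The corresponding divisor in $\Hilb_r(X)$ is irreducible and reduced, being given on smooth schemes by a Vandermonde determinant. As $f$ is general, $\Delta$ is reduced. Furthermore
\[
K_V-\psi^*K_Q=\mu(K+L)+3\mu(F)=\mu((r-1)F-L)=[\Delta].
\]
The ramification divisor of $\psi$ is exceptional, hence rigid, so it equals $\Delta$. Thus every exceptional divisor has discrepancy one.

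No divisor over a point of $Q$ has discrepancy one, and exactly one divisor over the curve $\gamma(\pr^1)$ does. So $\Delta$ is irreducible and $\psi$ has relative Picard number one. On contracted curves $-K_V$ agrees with the ample class $\mu(L)$. By Mori's classification \cite[Theorem 3.3]{Mori}, such a contraction of a divisor to a curve is the blowup of a smooth curve.

Finally, a general $\Gamma\in\Delta$ consists of two points on a fiber $F_t$ and $r-2$ general points. Then $\Lambda_\Gamma$ is $F_t$ plus a general pencil in $|L|$, so it vanishes on no other fiber. Hence $\gamma$ is birational onto its image, which has degree $r$.
\end{proof}

We now treat the cases with $g>0$, $D^2=0$ and $e\in\{1,2\}$. For $(\pr^2,\cO(3))$ we have $V\cong\pr^2$ by \cite{RS}. Otherwise $D=(g-1)F$ for a ruling $F$ with $A\cdot F=2$. So $X$ is a conic bundle, with $s=8-K^2\le2$ singular fibers. Then $N=g-K\cdot A=3(g+2)-s$, whence $r=g+2$ and $e=s$.

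Contract one line $E_i$ in each singular fiber. We reach a surface $F_n$ with the ample class $(g-1)F-K_{F_n}$, which is divisible by two when $n+g$ is odd. Changing the line chosen in one fiber changes the parity of $n$. So we may write
\begin{equation}\label{eq:proj}
A=2L-E_1-\dots-E_e,
\end{equation}
where $L$ is pulled back from a surface of minimal degree $L^2=r-1$. Plane quartics through two points also have the form \eqref{eq:proj}, with $L$ the class of conics and $r=5$.

\begin{theorem}\label{thm:conic}
For a conic bundle as above, $V\cong\pr^1$ if $e=1$, and $V$ is $\pp$ blown up in $r-1$ distinct points if $e=2$. For plane quartics through two points, $V$ is a Del Pezzo surface of degree $5$.
\end{theorem}

\begin{proof}
We have $h^0(L)=r+1$ and $h^0(A-L)=r+1-e$. So every $\Gamma\in V$ lies on a curve of $I_{f,L}$. By Lemma~\ref{lem:systems}, this system is a general curve of $|L|$ if $e=1$, and a general pencil if $e=2$. Lemma~\ref{lem:curves}(i) applies to its smooth members, which settles the case $e=1$.

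Let $e=2$. The base scheme of the pencil has length $r-1$, so each $\Gamma$ lies on exactly one member. We get a morphism $V\to\pr^1$ with general fiber $\pr^1$, of class $\det L^{[r]}=\frac12\mu(E_1+E_2)$. Thus $V$ is rational and $m=1$. For $M=L-E_1$ the bundle $M^{[r]}$ is trivial by Lemma~\ref{lem:systems}(i). Since $A^2=4r-6$, $A\cdot K=-2r$ and $(2M-A)^2=-2$, formula \eqref{eq:GRR} gives
\[
K_V^2=K^2+3-r .
\]

For a conic bundle this is $9-r$. Contracting instead the lines $F-E_1$ and $F-E_2$ gives a second expression \eqref{eq:proj}, with $L'=L+F-E_1-E_2$, and so a second fibration. As $L\cdot L'=r$, a general $\Gamma$ is the intersection of its two curves. Hence $V\to\pp$ is birational, and it is composed of $r-1$ blowups. The two fiber classes add up to $\mu(F)$. On contracted curves, therefore, $2K_V=\mu(2(g-1)F-A)$ agrees with $-\mu(A)$, which is negative. So no center is infinitely near another.

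For the quartics, $K_V^2=5$ and $-2K_V=\mu(L-E_1-E_2)$ is nef. The only curve of degree zero for $L-E_1-E_2$ is the line $\ell$ through the two points. Along a curve $R\subseteq V$ with $K_V\cdot R=0$ some points of $\Gamma$ move, since $\mu(A)$ is ample, and they move on $\ell$. If such curves exist for general $f$, they sweep out a divisor in $\cT_5$, necessarily the irreducible divisor of schemes that meet $\ell$. So a general $\Gamma\in R$ consists of four fixed general points and one point moving on $\ell$. The span of the four points is disjoint from the line $\ell$, so it must contain $[f]$. This contradicts $r=5$. Hence $-K_V$ is ample.
\end{proof}

\section{Forms with big adjoint class}\label{adjoint}

It remains to prove Theorem~\ref{thm:main}\ref{B} and \ref{C} when $g>0$, $D^2>0$ and $e\in\{1,2\}$. The curves with $D\cdot E=0$ are disjoint $(-1)$-curves, say $k$ in number. Contracting them gives a smooth toric surface $X'$, with canonical class $K'$, on which $D$ is ample. Put $g'=h^0(K+D)$. From $N=g-K\cdot A$ and $g=g'-K\cdot D$ we get
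\begin{equation}\label{eq:rg}
3(r-g)=K^2+e-g-g'=e-k-2g'+K'\cdot(K'+D).
\end{equation}
If $g'>0$, then $K'+D$ is nef on $X'$. So there are three cases.
\begin{enumerate}[label=(\alph*)]
\item $g'\ge2$. Then $K'\cdot(K'+D)\le-2$, and $g\ge r+2$.
\item $g'=1$. Then $D=-K'$ and $g\ge r$. Equality holds exactly when $e=2$ and $k=0$, that is, when $A=-2K$.
\item $g'=0$. Then $(X',D)$ has minimal degree $g-2$, and $K^2=3r-2g-e$.
\end{enumerate}

\begin{lemma}\label{lem:anti}
If $g\le r$, then $-K$ is nef. If $g\le r+1$, then $h^1(-K)=0$, so $h^0(-K)=K^2+1$.
\end{lemma}

\begin{proof}
Let $E$ be an invariant curve with $E^2=-n\le-3$. Then $D\cdot E=H\cdot E+2K\cdot E\ge2n-3$. Its image $E'\subseteq X'$ is a negative curve, since at most two of its points are blown up. In case (b) this is impossible, because $-K'\cdot E'=1$.

In case (c), $X'$ is a scroll $\pr(\cO(a)\oplus\cO(b))$ with negative section $E'$. Here $a\ge2n-3$ and $b-a+k\ge n$, so
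\[
3(g-r)+e=g-K^2=a+b+k-6\ge5n-12 .
\]
This excludes $g\le r$, and for $g=r+1$ it forces $n=3$. The curve $E$ is then unique, and its two invariant neighbors have self-intersection at least $-1$. So $-K-E$ is nef, and $-K|_E=\cO(-1)$ gives $h^1(-K)=0$.
\end{proof}

\begin{proposition}\label{prop:type}
If $g>r$, then $V$ is of general type. If $e=1$, then $V$ is elliptic for $g=r$ and rational for $g<r$.
\end{proposition}

\begin{proof}
For $g\ge r+2$, apply Lemma~\ref{lem:curves}(ii) to $D$.

Let $g=r+1$. A general $\Gamma\in V$ lies on a unique curve $C\in|D|$, and the map $\Gamma\mapsto C$ is given by sections of $K_V$. Here $C$ is general in $|D|$, $\Gamma$ is general on $C$, and $f$ is general in the span of $\Gamma$. By Lemma~\ref{lem:anti} and \eqref{eq:rg}, the span of $C$ in $S_A$ has dimension
\[
N-h^0(-K)=2r+1-g'\ge2r .
\]
Secant varieties of curves have the expected dimension, so $f$ has only finitely many decompositions of length $r$ on $C$. The map is therefore generically finite, and $K_V$ is big.

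If $e=1$ and $g\le r$, we are in case (c), and $h^0(-K)=3r-2g$. For $g=r$, Lemma~\ref{lem:systems}(i) shows that $K_V$ is trivial. For $g<r$, Lemma~\ref{lem:curves}(ii) shows that $-K_V$ is big.
\end{proof}

Now let $e=2$ and $g\le r$. If $r\ge g+2$, we are in case (c), with $g\ge3$ and $K^2=g+3(r-g)-2\le9$. So $r=g+2$ and $K^2=g+4$. For $g=5$ the surface $X'$ would be a scroll, with $K^2\le8$. For $g=4$ we get $(\pp,(3,3))$, treated in \cite[Theorem 1.4(B)]{GRV}. For $g=3$ we get the quartics of Theorem~\ref{thm:conic}. The next two results therefore complete the proof of Theorem~\ref{thm:main}. The first follows the strategy of \cite[Section 5]{GRV}.

\begin{theorem}
If $e=2$ and $g=r-1$, then $I_{f,-K}$ is a general anticanonical pencil, and $V$ is the blowup of $X$ in all but one of its base points.
\end{theorem}

\begin{proof}
We are in case (c), so $K^2=r$ and $h^0(-K)=r+1$. By Lemma~\ref{lem:systems}, $I_{f,-K}$ is a general pencil. Its base locus $\Gamma_0$ consists of $r$ distinct points. Since $H^1(K+D)=0$, the Koszul complex gives $H^0(\cI_{\Gamma_0}(A))=I_{f,-K}\cdot T_D$. So $\Gamma_0\in V$. By Lemma~\ref{lem:systems}(ii), the curves $V_C$, for $C$ in the pencil, form a pencil in $|-K_V|$. Its base scheme is the reduced point $[\Gamma_0]$.

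Let $C$ be a general member. It is an elliptic curve with $A\cdot C=2r-1$. As $H^1(D)=0$, the form $f$ is the class of an extension $0\to\cO_C\to\cG\to A|_C\to0$. An effective divisor $\Gamma$ on $C$ is apolar exactly when $A|_C(-\Gamma)$ lifts to $\cG$. No divisor of degree less than $r$ is apolar, so $\cG$ is stable. Hence each line bundle of degree $r-1$ has a unique nonzero map to $\cG$, up to scalars. It follows that $V_C\to\operatorname{Pic}^r(C)$ is an isomorphism.

The blowups of $V$ at $[\Gamma_0]$ and of $X$ along $\Gamma_0$ are elliptic surfaces over the same line. Their fibers are anticanonical, so both are relatively minimal, and the exceptional curves are sections. The generic curve $C$ has a rational point, so it is isomorphic to $\operatorname{Pic}^r(C)$. Thus the two surfaces are isomorphic. After a translation, the exceptional curve over $[\Gamma_0]$ corresponds to the one over a chosen point of $\Gamma_0$. Contracting it gives the result.
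\end{proof}

\begin{theorem}
Let $e=2$ and $g=r$. If $A=-2K$, then $V$ is a K3 surface. Otherwise it is a K3 surface blown up in one point.
\end{theorem}

\begin{proof}
Let $A=-2K$. By Lemma~\ref{lem:systems}(i) the bundle $D^{[r]}$ is trivial, so $K_V=0$. Formula \eqref{eq:GRR} with $M=D$ reads $\chi(\cO_V)=m$. The join of the hypersurface $\Sigma_{r-1}$ with a general point of $X$ is all of $S_A$, so $m>0$. Hence $V$ is a K3 surface.

Otherwise we are in case (c), with
\[
K^2=D^2=r-2,\qquad K\cdot D=-r,\qquad h^0(-K)=r-1 .
\]
By Lemma~\ref{lem:systems}, $I_{f,D}$ consists of one smooth rational curve $C$. Moreover $V_C$ is a canonical divisor, and $\ch_2(D^{[r]})=K_V^2/2$. Since $A\cdot C=2r-2$, Lemma~\ref{lem:curves}(i) gives $V_C\cong\pr^1$. By adjunction it is a $(-1)$-curve, and contracting it gives a surface with trivial canonical bundle. Formula \eqref{eq:GRR} with $M=D$ reads $24\chi(\cO_V)-12=12m$. So $\chi(\cO_V)>0$, and this surface is a K3 surface.
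\end{proof}

\section{Limits that are not apolar}\label{examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\ell=A\cdot E$ and $w=A\cdot F$. Then $(A-K)\cdot E=\ell+2-n$, so $A-K$ is nef and big in case (A). In coordinates with $E=\{y=0\}$, the space $T_A$ has the basis $x^iy^j$, where $0\le j\le w$ and $0\le i\le\ell+jn$.

Let $\nu=0$ in case (A) and $\nu=1$ in case (B), and put $k=\ell+2+\nu$. There are $3k-2$ monomials with $j\le1$. The others form a basis of $T_{A-2E}$. Their number is a multiple $3k'$ of three, because $w\equiv1\pmod 3$. Lemma~\ref{lem:rank} applies to $A-2E$, so a general form in $S_{A-2E}$ is a sum of $k'$ points.

Fix $\alpha\in\C$. For distinct $x_1,\dots,x_k\neq\alpha$, put $\beta_i=(x_i-\alpha)^\nu/\prod_{j\ne i}(x_i-x_j)$. By Lagrange interpolation, $\sum_i\beta_ix_i^a=0$ for $0\le a\le\ell$. Consider the forms
\begin{equation}\label{eq:family}
\sum_{i=1}^k\Bigl(\frac{\beta_i}s+c_i\Bigr)\operatorname{ev}_{(x_i,\ sm_i/\beta_i)}\ +\ f',
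\end{equation}
where $\operatorname{ev}$ denotes evaluation and $f'$ is a linear combination of $k'$ further points. This family extends regularly to $s=0$, where it does not depend on $\alpha$. At $s=0$ the first sum takes the value $\sum c_ix_i^a$ on $x^a$ and the value $\sum m_ix_i^a$ on $x^ay$, and it vanishes on $T_{A-2E}$. Since $k\ge\ell+1$ and $2k\ge\ell+n+1$, the forms with $s=0$ are dense in $S_A$.

So a general $f$ is attained at $s=0$, at a point where the map given by the remaining parameters is a submersion. We may assume there that all $m_i\ne0$, and that the $k'$ further points are distinct and not on $E$. For each $\alpha\notin\{x_1,\dots,x_k\}$, the implicit function theorem gives an arc, parametrized by $s$, of expressions \eqref{eq:family} of $f$. Hence $r=k+k'$ and $e=2$.

All these arcs tend to the same smooth scheme $\Gamma_0\in V$. It has $k\ge\ell+2$ points on $E$, so it is not independent. If it were apolar, $f$ would be a sum of fewer than $r$ points. This proves (A).

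In case (B), the $y$-coordinates of these $k$ points are part of a coordinate system on $\Hilb_r(X)$ at $\Gamma_0$. Along the arc given by $\alpha$ their derivatives are
\[
\frac{m_i\prod_{j\ne i}(x_i-x_j)}{x_i-\alpha},\qquad i=1,\dots,k .
\]
As $\alpha$ varies these vectors span $\C^k$. So the Zariski tangent space of the surface $V$ at $\Gamma_0$ has dimension at least $k\ge4$.
\end{proof}

\begin{thebibliography}{GRV}
\bibitem[CC]{CC} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.
\bibitem[CR]{CR} C.~Ciliberto and F.~Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50.
\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[Fo]{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.
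\bibitem[GRV]{GRV} M.~Gallet, K.~Ranestad and N.~Villamizar, \emph{Varieties of apolar subschemes of toric surfaces}, arXiv:1601.00694.
\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[JRS]{JRS} J.~Jelisiejew, K.~Ranestad and F.-O.~Schreyer, \emph{The variety of polar simplices II}, arXiv:2304.00533.
\bibitem[La]{Lan} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.
\bibitem[Mar]{Mar} C.~Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, Internat. J. Math. \textbf{28} (2017).
\bibitem[Mas]{Mas} A.~Massarenti, \emph{Generalized varieties of sums of powers}, arXiv:1401.2059.
\bibitem[Mo]{Mori} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.
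\bibitem[Mu]{Muk} S.~Mukai, \emph{Fano $3$-folds}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992, 255--263.
\bibitem[RS]{RS} K.~Ranestad and F.-O.~Schreyer, \emph{Varieties of sums of powers}, J. Reine Angew. Math. \textbf{525} (2000), 147--181.
\bibitem[Re]{Rei} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.
\end{thebibliography}
\end{document}
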